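\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\dist}{dist}

\title[Sharp exponents for domains of holomorphy]{Sharp growth and integrability exponents for domains of holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L_h^p$-domain of holomorphy, functions of polynomial growth, Levi problem, hyperconvex domain}

\begin{document}

\begin{abstract}
The $L^2$ theory provides every bounded fat pseudoconvex domain in $\C^n$ with non-extendable holomorphic functions that are square integrable, and hence grow at most like $\delta^{-n}$, where $\delta$ is the boundary distance. We prove that for $n\ge2$ both exponents, $2$ and $n$, are optimal. We construct a bounded fat hyperconvex domain on which all holomorphic functions of growth $\delta^{-n}|\log\delta|^{-12n}$, in particular all those in $L^p$ for some $p>2$, extend to one larger domain. In the opposite direction, a bounded domain cut out by a function that is plurisubharmonic on a pseudoconvex neighborhood of its closure is an $L_h^p$-domain of holomorphy for every finite $p$.
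\end{abstract}

\maketitle

We write $\triangle(\zeta,r)$ for an open disc in $\C$ and $B(x,r)$ for an open Euclidean ball. Let $D\subset\C^n$ be a bounded domain and let $\delta_D(x)$ be the distance from $x\in D$ to $\partial D$. The domain is \emph{fat} if it is the interior of its closure. It is \emph{hyperconvex} if it carries a continuous plurisubharmonic function $v<0$ that tends to $0$ at $\partial D$.

For $0<p\le\infty$ put $L_h^p(D):=\cO(D)\cap L^p(D)$. For $p<\infty$ and $q,N\in\mathbb R$ put
\begin{align*}
L_h^p(D,\delta_D^q)&:=\Big\{f\in\cO(D):\int_D|f|^p\delta_D^q<\infty\Big\},\\
\cO^{(N)}(D)&:=\Big\{f\in\cO(D):\sup_D\delta_D^N|f|<\infty\Big\}.
\end{align*}
The mean value inequality on $B(x,\delta_D(x)/2)$ gives
\begin{equation}\label{mean}
L_h^p(D,\delta_D^q)\subset\cO^{(N)}(D),\qquad N=(2n+q)/p .
\end{equation}

Let $\cF\subset\cO(D)$. We say that $D$ \emph{fails} to be an \emph{$\cF$-domain of holomorphy} if one can find a domain $D_1\not\subset D$ and a non-empty domain $D_0\subset D\cap D_1$ such that $f|_{D_0}$ extends holomorphically to $D_1$ for all $f\in\cF$. An $\cF$-domain of holomorphy remains one when $\cF$ is enlarged. The quantitative form of the Levi problem asks how small $\cF$ may be taken if $D$ is pseudoconvex.

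To describe what is known, we list five conditions on a bounded pseudoconvex domain $D\subset\C^n$:
\begin{gather}
\text{$D$ is fat,}\label{fat}\\
\text{$D$ is hyperconvex,}\label{hyp}\\
\text{$D$ is an $L_h^2$-domain of holomorphy,}\label{L2}\\
\text{$D$ is an $L_h^p$-domain of holomorphy,}\label{Lp}\\
\text{$D$ is an $\cO^{(N)}$-domain of holomorphy.}\label{ON}
\end{gather}
Pflug \cite{Pfl} proved \eqref{fat}$\Rightarrow$\eqref{L2}, and \eqref{hyp}$\Rightarrow$\eqref{L2} follows from Ohsawa's theorem \cite{Ohs}. Pflug and Zwonek \cite{Pfl-Zwo} then settled the $L^2$ case completely: \eqref{L2} holds exactly when the complement of $D$ is non-pluripolar in every neighborhood of every boundary point. By \eqref{mean}, condition \eqref{L2} implies \eqref{ON} with $N=n$. On the easy side of these exponents no hypothesis is needed. Condition \eqref{Lp} always holds for $p<2$ (see \cite{Nin-Zha-Zho}), and \eqref{ON} always holds for $N>n$, by weighted $L^2$ estimates (cf. \cite{Sko}, \cite{Jar-Pfl3}).

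On the other side, $p>2$ or $N<n$, the known positive results concern special domains. Bounded holomorphic functions already suffice for fat domains in the plane, for domains with $C^\infty$ boundary (\cite{Cat}, \cite{Hak-Sib}), and for fat domains with a suitable Stein neighborhood basis (cf. \cite{Kra}). For Reinhardt domains see \cite{Jar-Pfl1}. Sibony \cite{Sib} found a fat domain for which \eqref{Lp} fails with $p=\infty$. Forn\ae ss and Sibony \cite{For-Sib} showed that $L^p$ estimates for $\bar\partial$ may fail for $p>2$. This obstructs the usual method, but does not decide whether enough $L^p$ functions exist. Unbounded pseudoconvex domains, which we do not consider, can have very few such functions even for $p=2$ (see \cite{Yua}, \cite{Bha-Gan-Nan}). As far as we know, it has remained open whether \eqref{fat} implies \eqref{Lp} for $2<p<\infty$, and whether it implies \eqref{ON} for any $N<n$.

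Our main result answers both questions. The growth rate $\delta_D^{-n}$, which comes from nothing more than the mean value inequality, is optimal up to a logarithmic factor.

\begin{theorem}\label{main}
For every $n\ge2$ there are bounded domains $D\subset\Omega\subset\C^n$ with the following properties.
\begin{itemize}
\item[(a)] $D$ is fat and hyperconvex.
\item[(b)] $\Omega\setminus D$ has interior points, and $\Omega$ contains points near which $\partial D$ is real analytic and strongly pseudoconvex.
\item[(c)] Every $f\in\cO(D)$ satisfying
\begin{equation}\label{growth}
|f|\le C\,\delta_D^{-n}\,(1+|\log\delta_D|)^{-12n}
\end{equation}
for some $C>0$ extends holomorphically to $\Omega$.
\end{itemize}
\end{theorem}

This determines the admissible exponents.

\begin{theorem}\label{sharp}
Let $n\ge2$. Let $\mathcal D$ be the class of bounded fat pseudoconvex domains in $\C^n$, or the class of bounded hyperconvex domains in $\C^n$. Then all members of $\mathcal D$ are
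\begin{itemize}
\item[(a)] $\cO^{(N)}$-domains of holomorphy if and only if $N\ge n$;
\item[(b)] $L_h^p$-domains of holomorphy if and only if $p\le2$;
\item[(c)] $L_h^p(D,\delta_D^q)$-domains of holomorphy, for given $2\le p<\infty$ and $q\in\mathbb R$, if and only if $q\ge n(p-2)$.
\end{itemize}
For the class of all bounded pseudoconvex domains in $\C^n$ the critical growth exponent is also $n$: condition \eqref{ON} holds throughout this class if $N>n$, and does not if $N<n$.
\end{theorem}

Thus the theorem of \cite{Pfl-Zwo} has no counterpart for $p>2$. Functions in $L_h^p$ may be forced to extend across a piece of the boundary that is as regular and as strongly pseudoconvex as one could wish.

A hyperconvex domain has a plurisubharmonic defining function on one side of its boundary. If such a function exists on both sides, the picture changes entirely, even when the function is discontinuous.

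\begin{theorem}\label{positive}
Let $U\subset\C^n$ be a pseudoconvex open set and $\varphi\in\PSH(U)$. Let $D$ be a connected component of $\{\varphi<0\}$ that is relatively compact in $U$. Then $D$ is an $\cF$-domain of holomorphy for
\[
\cF:=\bigcap_{p<\infty}L_h^p(D)\cap\bigcap_{N>0}\cO^{(N)}(D).
\]
\end{theorem}

We begin with two known results. They are used only for the positive statements; the proof of Theorem \ref{main} is elementary.

\begin{theorem}[see \cite{Ohs-Tak}]\label{OT}
For a bounded pseudoconvex domain $U\subset\C^n$ there is $C>0$ with the following property. If $\psi\in\PSH(U)$, $x_0\in U$ and $\psi(x_0)>-\infty$, then some $F\in\cO(U)$ satisfies $F(x_0)=e^{\psi(x_0)}$ and $\int_U|F|^2e^{-2\psi}\le C$.
\end{theorem}

\begin{theorem}[see \cite{Bed-Tay}, \cite{Blo}]\label{BT}
Let $U$ be a bounded hyperconvex domain, $U'\subset\subset U$ an open set, and $\varphi\in\PSH(U)$ a bounded function. There are open sets $O_\nu\subset U'$ and functions $\psi_\nu\in\PSH(U)$ such that $\varphi|_{U'\setminus O_\nu}$ is continuous, $-1\le\psi_\nu\le0$, $\psi_\nu=-1$ on $O_\nu$, and $\psi_\nu\to0$ in $L^1(U)$.
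\end{theorem}

Here the $O_\nu$ are sets of small capacity given by the quasicontinuity theorem of \cite{Bed-Tay}, and $\psi_\nu$ is the relative extremal function of $O_\nu$. Its Monge--Amp\`ere mass is the capacity of $O_\nu$, and $\int_U|\psi_\nu|^n\le C\int_U(dd^c\psi_\nu)^n$ by \cite{Blo}. We shall also use the following standard fact.

\begin{lemma}\label{graph}
Let $\cF$ be a Fr\'echet space continuously embedded in $\cO(D)$, and suppose that $D$ is not an $\cF$-domain of holomorphy. Then there are $a\in\partial D$ and an open set $W\subset D$ with $a\in\partial W$ such that, for every small ball $V$ centered at $a$, each $f\in\cF$ agrees on $W\cap V$ with some $\tilde f\in L_h^\infty(V)$. The map $f\mapsto\tilde f$ is continuous.
\end{lemma}

\begin{proof}
Take $D_0,D_1$ as in the definition, and let $W$ be the component of $D\cap D_1$ containing $D_0$. Since $D_1$ is connected and $W\ne D_1$, there is a point $a\in D_1\cap\partial W$, and it lies on $\partial D$. For $V\subset\subset D_1$ apply the identity theorem and the closed graph theorem.
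\end{proof}

We turn to the construction. Fix $n\ge2$, put $m:=n-1$, and write points of $\C^n$ as $(z,w)\in\C^m\times\C$. The domain $\Omega$ will be a Hartogs domain over a product of $m$ copies of a disc with a thin non-polar Cantor set $X$ removed. We obtain $D$ by deleting a closed disc from each fiber. A function on $D$ extends to $\Omega$ once its Laurent coefficients of negative index vanish. We shall see that this happens if they grow a little more slowly than $\delta^{-m}$ along a sequence of finite grids approaching $X^m$. Over these grids we let the deleted disc break up into many tiny discs. The coefficients are then integrals over very short curves, which gains the one missing power of $\delta$.

The use of Hartogs series to force extension goes back to \cite{Sib}. The removability of thin sets for functions of limited growth is classical (see \cite{Car}), and thin lemniscates with large hulls are familiar from \cite{Wer}.

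For $l\ge0$ put
\[
\lambda_l:=\exp\big(10(3/2)^l\big),\quad \Lambda_l:=\prod_{j<l}2\lambda_j,\quad
t_l:=\sum_{j\ge l}2^{-j-1}\log\lambda_j=20(3/4)^l .
\]
Then
\begin{equation}\label{Lambda}
(3/2)^l\le\log\Lambda_l\le21(3/2)^l,\qquad l\ge1 .
\end{equation}
Define polynomials by $p_0(\zeta):=\zeta$ and $p_{l+1}:=\lambda_l(p_l^2-1)$. If $|p_l|>2$, then $|p_{l+1}|>\lambda_l|p_l|$. Hence the compact sets $\{|p_l|\le2\}$ decrease. Let $X$ be their intersection, and put
\begin{gather*}
G:=\triangle(0,4)\setminus X,\qquad S_l:=\{4<|p_l|<32\},\qquad T_l:=\{6\le|p_l|\le24\},\\
Y_l:=\{\zeta\in\C:(p_l(\zeta)/12)^{2^l}=1\}.
\end{gather*}
Note that $Y_l\subset T_l\subset S_l$. Until the end of the proof of Theorem \ref{main}, $c$ and $C$ denote positive constants independent of $l$.

\begin{lemma}\label{cantor}
\textup{(a)} For $l\ge1$ the set $\{|p_l|<32\}$ is the disjoint union of the images of $2^l$ univalent maps $\phi_{l,j}:\triangle(0,32)\to\C$ with $p_l\circ\phi_{l,j}=\mathrm{id}$. On this set $|p_i|<2$ for all $i<l$, and $\Lambda_l/2\le|p_l'|\le2\Lambda_l$.

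\textup{(b)} There is a continuous function $g$ on $\C$ which vanishes on $X$, is positive and harmonic off $X$, and satisfies $g\ge20$ on $\{|\zeta|=3\}$. The set $G$ is connected.

\textup{(c)} For $l\ge1$ we have on $S_l$
\[
t_l\le g\le2t_l,\qquad c\,2^{-l}\Lambda_l\le|\partial g/\partial\zeta|\le C\,2^{-l}\Lambda_l .
\]
\end{lemma}

\begin{proof}
(a) The map $\xi\mapsto\lambda_i(\xi^2-1)$ has the two inverse branches $\pm(1+\xi/\lambda_i)^{1/2}$ on $\triangle(0,32)$. Their images are disjoint and lie in $\{|\xi^2-1|<32/\lambda_i\}\subset\triangle(0,2)$. The $\phi_{l,j}$ are the compositions of such branches. The estimate follows from $p_l'=\Lambda_l\prod_{i<l}p_i$, $|p_i^2-1|<32/\lambda_i$ and $\sum_i32/\lambda_i<1/100$.

(b), (c) Put $g:=0$ on $X$ and $g:=\lim_l2^{-l}\log|p_l|$ off $X$. For $|\xi|>2$ let $\xi_l:=\xi$, $\xi_{j+1}:=\lambda_j(\xi_j^2-1)$, and
\[
H_l(\xi):=\sum_{j\ge l}2^{l-j-1}\operatorname{Log}(1-\xi_j^{-2}).
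\]
This function is holomorphic and $|H_l(\xi)|\le\frac43|\xi|^{-2}$. Telescoping gives
\begin{equation}\label{green}
g=t_l+2^{-l}\big(\log|p_l|+\operatorname{Re}H_l(p_l)\big)\quad\text{on }\{|p_l|>2\}.
\end{equation}
So $g$ is positive and harmonic off $X$, $g\ge t_0=20$ on $\{|\zeta|=3\}$, and $t_l\le g\le t_l+4\cdot2^{-l}\le2t_l$ on $S_l$. For $|\xi|>4$ the Cauchy estimate on $\triangle(\xi,|\xi|/2)$ gives $|H_l'(\xi)|\le2/(3|\xi|)$. Differentiating \eqref{green} and using (a) we obtain the rest of (c).

If $|p_j(\zeta)|\le2<|p_{j+1}(\zeta)|$, then $|p_{j+1}(\zeta)|\le5\lambda_j$, and \eqref{green} yields $g(\zeta)\le t_j+2^{1-j}$. By (a), all $|p_i|$ are less than $2$ on $X$, so this index $j$ tends to infinity as $\zeta\notin X$ approaches $X$. Thus $g$ is continuous. By the maximum principle $\C\setminus X$ has no bounded component. Since $X\subset\triangle(0,2)$, the set $G$ is connected.
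\end{proof}

We record three consequences of (a). First, the sets $S_l$ are pairwise disjoint, and a point with $|p_l|=3$ belongs to none of them. Second, every point of $X$ is within $10/\Lambda_l$ of a point with $|p_l|=3$. Third, if $|p_l(\zeta)|\le24$ and $|\zeta'-\zeta|\le1/\Lambda_l$, then $\zeta$ and $\zeta'$ lie in the same component of $\{|p_l|<32\}$, and
\begin{equation}\label{lip}
|p_l(\zeta')-p_l(\zeta)|\le2\Lambda_l|\zeta'-\zeta| .
\end{equation}

For $z\in\C^m$ define
\[
s(z):=\sum_{i=1}^mg(z_i),\qquad P(z):=\Big(\prod_{i=1}^mg(z_i)\Big)^{1/n},\qquad \Psi:=-s-P .
\]
The function $s$ is pluriharmonic on $G^m$. The next lemma is a maximum principle: a function that is small on the grids $Y_l^m$ is controlled by its values on the set where $s$ is large.

\begin{lemma}\label{sample}
For every $z\in(G\cap\triangle(0,3))^m$ there are a compact set $Q_z\subset G^m\cap\{s\ge20\}$ and a constant $C_z$ such that
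\[
|h(z)|\le C_z\max_{Q_z}|h|
\]
for all $h\in\cO(G^m)$ that satisfy, as $l\to\infty$,
\begin{equation}\label{samplehyp}
\max_{T_l^m}|h|=O(\Lambda_l^{2n}),\qquad \max_{Y_l^m}|h|=o(2^{-ml}\Lambda_l^m).
\end{equation}
\end{lemma}

\begin{proof}
The sets $\{|p_l|\le24\}$ decrease to $X$, so for large $l$ their distance from each $z_i$ is bounded below. Let $\Gamma_l$ be the oriented boundary of $\{|p_l|<12\}$ and put
\[
I_l:=\frac1{(2\pi\sqrt{-1})^m}\int_{\Gamma_l^m}\frac{h(\zeta)\,d\zeta_1\cdots d\zeta_m}{\prod_i(\zeta_i-z_i)} .
\]
We claim that $I_l\to0$. After the substitutions $\zeta_i=\phi_{l,j_i}(\xi_i)$, the number $I_l$ is the sum of the means over the torus $\{|\xi_1|=\dots=|\xi_m|=12\}$ of the $2^{ml}$ functions
\[
F(\xi)=h\big(\phi_{l,j_1}(\xi_1),\dots,\phi_{l,j_m}(\xi_m)\big)\prod_{i=1}^m\frac{\xi_i\,\phi_{l,j_i}'(\xi_i)}{\phi_{l,j_i}(\xi_i)-z_i}.
\]
Each $F$ is holomorphic near $\{6\le|\xi_i|\le24,\ i=1,\dots,m\}$ and is $O(\Lambda_l^{2n})$ there. Hence its Fourier coefficient of index $\nu\in\mathbb Z^m$ on the torus is $O(\Lambda_l^{2n}2^{-|\nu_1|-\dots-|\nu_m|})$.

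The average of $F$ over the points with all $(\xi_i/12)^{2^l}=1$ is the sum of the Fourier coefficients with $\nu\in2^l\mathbb Z^m$. It therefore differs from the mean over the torus by $O(\Lambda_l^{2n}2^{-2^l})$. At these points $|F|\le C\Lambda_l^{-m}\max_{Y_l^m}|h|$, because $|\phi_{l,j}'|\le2/\Lambda_l$. Consequently
\[
|I_l|\le C\,2^{ml}\Big(\Lambda_l^{-m}\max_{Y_l^m}|h|+\Lambda_l^{2n}2^{-2^l}\Big),
\]
which tends to $0$ by \eqref{Lambda} and \eqref{samplehyp}.

Let $R_i$ be the Cauchy integral over $\{|\zeta_i|=3\}$ in the $i$-th variable. The Cauchy formula for the region $\{|\zeta|<3,\ |p_l|>12\}$ shows that the Cauchy integral over $\Gamma_l$ in that variable equals $R_i-\mathrm{id}$. Thus $I_l=(R_1-\mathrm{id})\cdots(R_m-\mathrm{id})h(z)$ for all large $l$, and this number must be $0$. Expanding the product, we write $h(z)$ as a signed sum of the values $(\prod_{i\in J}R_i)h(z)$ with $\emptyset\ne J\subset\{1,\dots,m\}$. Take for $Q_z$ the union over these $J$ of the sets
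\[
\{\zeta:|\zeta_i|=3\text{ for }i\in J,\ \zeta_i=z_i\text{ for }i\notin J\}.
\]
By Lemma \ref{cantor}(b), $s\ge20$ on $Q_z$.
\end{proof}

\begin{lemma}\label{levi}
The function $\Psi$ is real analytic and plurisubharmonic on $G^m$, and $\sup_{S_l^m}|\Psi|\to0$. For large $l$ the function $\Psi-\frac124^{-l}\Lambda_l^2|z|^2$ is plurisubharmonic on $S_l^m$, and on this set
\[
P\ge t_l,\qquad |\nabla s|\le\Lambda_l,\qquad|\nabla\Psi|\le\Lambda_l .
\]
\end{lemma}

\begin{proof}
For $\xi\in\C^m$ put $\eta_i:=\xi_i\,\frac{\partial g}{\partial\zeta}(z_i)/g(z_i)$. Since $g$ is harmonic on $G$, the Levi form of $\Psi$ at $z$ in the direction $\xi$ equals
\[
P\Big(\frac1n\sum|\eta_i|^2-\frac1{n^2}\Big|\sum\eta_i\Big|^2\Big)\ \ge\ \frac P{n^2}\sum|\eta_i|^2 .
\]
Let $2t_l\le1$. By Lemma \ref{cantor}(c), on $S_l^m$ we have $t_l\le P\le(2t_l)^{m/n}\le1$ and $s\le2mt_l$. The Levi form is at least $c\,4^{-l}\Lambda_l^2t_l^{-1}|\xi|^2$, and $|\nabla s|+|\nabla P|\le C2^{-l}\Lambda_l/t_l$. It remains to note that $t_l\to0$ and $2^{-l}/t_l\to0$.
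\end{proof}

Now define
\[
\Omega:=\{(z,w)\in G^m\times\C:|w|<e^{-s(z)}\},\qquad
A:=\{(z,w)\in\Omega:|w|>e^{\Psi(z)}\}.
\]
Both are bounded domains. We shall obtain $D$ by enlarging $A$ over small balls centered at the points of $Y_l^m$, $l\ge l_0$. The number $l_0$ is chosen so large that Lemma \ref{levi} and the finitely many further requirements below hold for $l\ge l_0$.

Fix $l\ge l_0$ and $a\in Y_l^m$. Omitting the indices, put
\[
\Lambda:=\Lambda_l,\qquad\eps:=16^{-l},\qquad d:=32^l,\qquad\rho:=\frac{2^{-l}}\Lambda,\qquad\sigma:=\frac{\eps}{20\Lambda}.
\]
Since $d\eps=2^l$, we may assume that
\begin{equation}\label{root}
2^{1/d}\le e^{\eps/10}.
\end{equation}
Distinct values of $p_l$ on $Y_l$ are at least $48\cdot2^{-l}$ apart. By \eqref{lip}, the closed balls $\bar B(a,\rho)$, $a\in Y_l^m$, are therefore pairwise disjoint and contained in $S_l^m$. The balls of all levels $l\ge l_0$ form a disjoint family, which is locally finite in $G^m$ because $g\le2t_l$ on $S_l$.

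Put $\tilde\Psi:=\Psi$ outside these balls, and
\[
\tilde\Psi(z):=\Psi(z)+\frac\eps2\Big(1-\frac{|z-a|^2}{\rho^2}\Big)+\eps\log\frac{|z-a|}\rho,\qquad z\in B(a,\rho).
\]
Then $\tilde\Psi\le\Psi$, and $\tilde\Psi$ is continuous away from the centers. It is also plurisubharmonic on $G^m$. Indeed, near $\bar B(a,\rho)$ we have
\[
\tilde\Psi=\Big(\Psi-\frac{\eps}{2\rho^2}|z-a|^2\Big)+\frac\eps2\,\chi\Big(\log\frac{|z-a|}\rho\Big),
\]
where $\chi(t)=1+2t$ for $t\le0$ and $\chi(t)=e^{2t}$ for $t\ge0$. The function $\chi$ is convex and increasing, and the first term is plurisubharmonic by Lemma \ref{levi}, since $\eps/\rho^2=4^{-l}\Lambda^2$.

On the smaller ball $B(a,\sigma)$ put
\begin{gather*}
\tau(z):=\log\frac{|z-a|}\sigma,\qquad \alpha:=\Psi(a)+\frac\eps2+\eps\log\frac\sigma\rho,\qquad b:=e^{\alpha-3\eps},\\
\theta(z):=\alpha+\frac\eps2\max\{\tau(z)-1,-8\}.
\end{gather*}
The function $\theta$ is continuous and plurisubharmonic. As $\alpha\to0$ uniformly when $l\to\infty$, we may assume that $b\ge3/4$. From $|\nabla\Psi|\le\Lambda$ and $\sigma/\rho=8^{-l}/20$ we get
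\begin{equation}\label{well}
\alpha\le\Psi,\qquad|\tilde\Psi-\alpha-\eps\tau|\le\eps/10\qquad\text{on }B(a,\sigma)\setminus\{a\}.
\end{equation}
Consider the compact planar sets
\begin{align*}
M_z&:=\{w:|w|\le e^{\tilde\Psi(z)}\},&&z\in G^m,\\
L_z&:=\{w:|w^d-b^d|\le e^{d\theta(z)}\},&&z\in B(a,\sigma),
\end{align*}
and define
\[
Z_z:=\begin{cases}
L_z,&z\in B(a,\sigma),\ \tau(z)<-2,\\
L_z\cup M_z,&z\in B(a,\sigma),\ \tau(z)\ge-2,\\
M_z,&z\text{ lies in none of the balls }B(a,\sigma).
\end{cases}
\]
Finally, let $Z:=\{(z,w):z\in G^m,\ w\in Z_z\}$ and
\[
D:=\Omega\setminus Z .
\]
For $\tau(z)\le-7$ we have $\theta=\alpha-4\eps$, so the fiber does not depend on $z$:
\begin{equation}\label{core}
Z_z=\{w:|(w/b)^d-1|\le e^{-2^l}\},\qquad|z-a|\le e^{-7}\sigma .
\end{equation}
This set consists of $d$ disjoint closed Jordan domains in $\{|w|>1/2\}$.

\begin{proposition}\label{geometry}
The set $D$ is a fat hyperconvex domain containing $A$, and part \textup{(b)} of Theorem \ref{main} holds.
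\end{proposition}

\begin{proof}
We first compare $L_z$ and $M_z$. Since $\theta\le\alpha-\eps/2$, \eqref{root} gives $|w|\le e^{\alpha-0.4\eps}$ on $L_z$. By \eqref{well} it follows that $Z_z\subset\{|w|\le e^{\Psi(z)}\}$ for all $z$, so $A\subset D$. It also follows that $L_z\subset M_z$ if $\tau(z)\ge-0.1$. If $|\tau(z)+2|\le0.1$ and $w\in M_z$, then
\[
|w^d-b^d|\le2e^{d(\alpha-1.8\eps)}\le e^{d(\alpha-1.55\eps)}\le e^{d\theta(z)},
\]
so $M_z\subset L_z$. Hence, locally over $G^m$, the fibers of $Z$ are given by just one of the expressions $L_z$, $M_z$, $L_z\cup M_z$, and $M_z$ occurs only where $\tilde\Psi$ is finite and continuous. In particular $Z$ is relatively closed in $\Omega$. Every point of $Z$ is a limit of interior points of $Z$, because the map $w\mapsto w^d$ is open.

Each $Z_z$ is the preimage under $w\mapsto w^d$ of a closed disc or of a union of two closed discs. So $Z_z$ is polynomially convex, and the fiber of $D$ over $z$ is connected. Every fiber meets the connected set $A$. Therefore $D$ is a domain.

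\emph{Hyperconvexity.} Put
\[
u_1:=\tilde\Psi-\log|w|,\qquad u_2:=\theta-\tfrac1d\log|w^d-b^d| .
\]
Define $u$ on $D$ to be $u_2$, $\max\{u_1,u_2\}$ or $u_1$, according to the three cases in the definition of $Z_z$. Then $u<0$. Let $(z,w)\in D$ with $-2.1\le\tau(z)<0$. Then $w\notin M_z$, so $|w|>e^{\alpha-2.2\eps}$ and $|b/w|^d\le1/2$. By \eqref{root} and \eqref{well},
\[
\big|u_2-u_1+\tfrac\eps2(\tau+1)\big|\le\eps/5 .
\]
Thus $u_2>u_1$ where $|\tau+2|\le0.1$, and $u_1>u_2$ where $\tau\ge-0.1$. This shows that $u$ is continuous and plurisubharmonic on $D$. By the local description of $Z$, it tends to $0$ at the points of $Z\cap\partial D$. Now
\[
v:=\max\Big\{u,\ \log|w|+s(z),\ \max_i\big(-g(z_i)\big),\ \max_i\big(|z_i|-4\big)\Big\}
\]
is negative, continuous and plurisubharmonic on $D$, and it tends to $0$ at every boundary point.

\emph{Fatness.} We show that every $(z,w)\in\partial D$ is a limit of points outside $\bar D$. This is clear if $(z,w)\in Z$, if $|w|=e^{-s(z)}$, or if some $|z_i|=4$. In the remaining case $|w|<e^{-s(z)}$ and $z_i\in X$ for some $i$. Choose $z^{(l)}\in G^m$ with $z^{(l)}\to z$ and $|p_l(z^{(l)}_i)|=3$. These points lie outside all the balls $\bar B(a,\rho)$. Moreover $P(z)=0$, so $\Psi(z^{(l)})\to-s(z)$. Hence $(z^{(l)},w)$ is an interior point of $Z$ for large $l$.

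Finally, over a point of $S_l^m$ outside the closed balls, $\Omega\cap\partial D$ is the hypersurface $\{\Psi(z)-\log|w|=0\}$. It is real analytic and strongly pseudoconvex by Lemma \ref{levi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only (c) remains. Let $f\in\cO(D)$ satisfy \eqref{growth}. The Laurent decomposition in the fibers of $A$ gives
\[
f(z,w)=f^+(z,w)+\sum_{k\ge0}c_k(z)w^{-k-1},\qquad(z,w)\in A,
\]
where $f^+\in\cO(\Omega)$ and
\begin{equation}\label{ck}
c_k(z)=\frac1{2\pi\sqrt{-1}}\int_{|w|=e^{-s(z)-P(z)/2}}f(z,w)w^k\,dw
\end{equation}
is holomorphic on $G^m$. Since $D$ is connected, it is enough to prove that all $c_k$ vanish. We check that each $c_k$ satisfies \eqref{samplehyp}. Throughout, $l$ is large. Recall that $|w|<1$ on $\Omega$.

\emph{The estimate on $T_l^m$.} Let $z\in T_l^m$ and let $w$ lie on the circle in \eqref{ck}. Then $|w|\ge1/2$, and $\log|w|$ differs from both $\Psi(z)$ and $-s(z)$ by $P(z)/2\ge t_l/2$. By \eqref{lip}, $B(z,1/\Lambda_l)\subset S_l^m$. The gradient bounds of Lemma \ref{levi} now show that the ball with center $(z,w)$ and radius $t_l/(10\Lambda_l)$ is contained in $A$. Hence $\delta_D(z,w)\ge\Lambda_l^{-2}$, and so $|c_k(z)|\le C\Lambda_l^{2n}$.

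\emph{The estimate on $Y_l^m$.} Let $a\in Y_l^m$, with the notation of the construction. By \eqref{Lambda}, $e^{-2^l}<1/(2\Lambda)$. In view of \eqref{core} we may replace the circle in \eqref{ck}, for $z=a$, by
\[
\gamma:=\{w:|(w/b)^d-1|=1/\Lambda\}.
\]
This set consists of $d$ closed curves. Their parametrizations $b\,\omega(1+e^{\sqrt{-1}t}/\Lambda)^{1/d}$, $\omega^d=1$, show that their total length is at most $4\pi/\Lambda$.

We claim that
\begin{equation}\label{distance}
\delta_D(a,w)\ge r:=64^{-l}/\Lambda,\qquad w\in\gamma .
\end{equation}
Let $|z'-a|<r$ and $|w'-w|<r$. Since $r\le e^{-7}\sigma$, formula \eqref{core} applies to $z'$. Since $|w|\ge1/2$, $|w/b|^d\le2$ and $dr=2^{-l}/\Lambda$, we have
\[
|(w'/b)^d-(w/b)^d|\le2(e^{2dr}-1)\le8dr\le\frac1{2\Lambda}.
\]
So $1/(2\Lambda)\le|(w'/b)^d-1|\le1$. The left inequality gives $w'\notin Z_{z'}$. The right one gives $|w'|\le2^{1/d}b\le e^\alpha\le e^{\Psi(z')}$, so $(z',w')\in\Omega$. This proves \eqref{distance}.

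The function $t\mapsto t^{-n}(1+|\log t|)^{-12n}$ is decreasing near $0$ and tends to infinity there. Therefore \eqref{growth}, \eqref{distance} and \eqref{Lambda} give
\[
|f(a,w)|\le C\,64^{nl}\Lambda^n(3/2)^{-12nl}\le C\,2^{-nl}\Lambda^n,\qquad w\in\gamma,
\]
because $(3/2)^{12}>128$. Multiplying by the length of $\gamma$ we obtain
\[
|c_k(a)|\le C\,2^{-nl}\Lambda_l^m .
\]
As $n>m$, both conditions in \eqref{samplehyp} hold.

\emph{Vanishing of the coefficients.} Fix $l\ge l_0$, $a\in Y_l^m$ and $z\in B(a,e^{-7}\sigma)$. All $z_i$ lie in $\triangle(0,2)$, so Lemma \ref{sample} applies. The circles \eqref{ck} over $Q_z$ fill a compact subset of $D$, and their radii are at most $e^{-20}$. Hence
\[
|c_k(z)|\le C_z\max_{Q_z}|c_k|\le C_z'\,e^{-20k},\qquad k\ge0,
\]
with $C_z'$ independent of $k$. The series $\sum_kc_k(z)w^{-k-1}$ thus converges for $|w|>e^{-20}$.

Its sum agrees with $f(z,\cdot)-f^+(z,\cdot)$ on the fiber of $A$. It then does so on the whole set $\{e^{-20}<|w|<e^{-s(z)}\}\setminus Z_z$, which is connected by \eqref{core}. But $f(z,\cdot)-f^+(z,\cdot)$ is holomorphic on $\triangle(0,1/2)$, again by \eqref{core}. The two functions therefore glue to an entire function that tends to $0$ at infinity. Hence $c_k(z)=0$ for all $k$. This holds for $z$ in an open subset of the connected set $G^m$, so $c_k\equiv0$.
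\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Every $D\in\mathcal D$ is an $L_h^2$-domain of holomorphy (\cite{Pfl}, \cite{Ohs}, \cite{Pfl-Zwo}). The space $L_h^2(D)$ lies in $\cO^{(N)}(D)$ for $N\ge n$, by \eqref{mean}, and in $L_h^p(D)$ for $p\le2$. If $p\ge2$ and $q\ge n(p-2)$, then $|f|^p\delta_D^q\le C|f|^2$ for $f\in L_h^2(D)$, so it also lies in $L_h^p(D,\delta_D^q)$. This proves the sufficiency in (a)--(c).

For all other values of the parameters, \eqref{mean} shows that the space in question is contained in $\cO^{(N')}(D)$ for some $N'<n$. Its elements satisfy \eqref{growth}, so the domain of Theorem \ref{main} is a counterexample.

For completeness we include the known case $N=n+\eta$, $\eta>0$, with $D$ any bounded pseudoconvex domain. Let $\cF:=L_h^2(D,\delta_D^{2\eta})\subset\cO^{(N)}(D)$. Theorem \ref{OT} with $\psi=-\eta\log\delta_D$ gives a bounded family of functions $F_x\in\cF$, $x\in D$, with $F_x(x)=\delta_D(x)^{-\eta}$. Letting $x\to a$ within $W$, we see that the conclusion of Lemma \ref{graph} cannot hold. So $D$ is an $\cF$-domain of holomorphy.
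\end{proof}

\begin{remark}
The Bergman kernel of the domain $D$ of Theorem \ref{main} tends to infinity at $\partial D$, and $D$ is Bergman complete (\cite{Ohs}, \cite{Blo-Pfl}, \cite{Her}). For $2<p<\infty$, however, the $p$-Bergman kernel
\[
K_{D,p}(x):=\sup\{|f(x)|^p:f\in L_h^p(D),\ \|f\|_{L^p(D)}\le1\}
\]
is bounded near every point of $\Omega\cap\partial D$, by the closed graph theorem. Let $V$ be a small ball around a strongly pseudoconvex point of this set. Powers of a local peak function show that $K_{D\cap V,p}$ tends to infinity at that point. So the localization principle for the Bergman kernel fails for every $p>2$.

One case is not decided by Theorem \ref{sharp}. We do not know whether \eqref{ON} holds with $N=n$ for those bounded pseudoconvex domains that are not $L_h^2$-domains of holomorphy.
\end{remark}

We now prove the positive result. As in Demailly's approximation theorem \cite{Dem}, we apply Theorem \ref{OT} with large multiples of $\varphi$. To pass from $L^2$ to $L^p$ we add a second weight, which suppresses the resulting functions on the set responsible for the discontinuity of $\varphi$.

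\begin{proof}[Proof of Theorem \ref{positive}]
We may shrink $U$ to a smoothly bounded strongly pseudoconvex domain containing $\bar D$ on which $\varphi$ is bounded above. Replacing $\varphi$ by a positive multiple of $\max\{\varphi,-1\}$, we may assume that $|\varphi|\le1$. Fix an open set $U'$ with $D\subset\subset U'\subset\subset U$. The norms
\[
\|f\|_j:=\|f\|_{L^j(D)}+\sup_D\delta_D^{1/j}|f|,\qquad j=1,2,\dots,
\]
increase up to constant factors and make $\cF$ a Fr\'echet space.

Suppose that the theorem is false. By Lemma \ref{graph} and the identity theorem there are a ball $V\subset U'$ centered at some $a\in\partial D$, an integer $j$ and a constant $C$ such that
\begin{equation}\label{apriori}
\sup_V|F|\le C\|F\|_j,\qquad F\in\cO(U).
\end{equation}
We have $\varphi(a)\ge0$, while $\varphi<0$ on $V\cap D$. By the maximum principle $\varphi$ is positive somewhere in $V$. By the mean value inequality, the set $V\cap\{\varphi>3\eta\}$ has positive measure for some $\eta>0$.

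Put $T:=2\cdot4^n(1+nj)$. Theorem \ref{BT} yields an open set $O\subset U'$, a function $\psi\in\PSH(U)$ and a point $x_0\in V$ such that $\varphi|_{U'\setminus O}$ is continuous and
\[
-T\le\psi\le0,\qquad\psi|_O=-T,\qquad\varphi(x_0)+\psi(x_0)>2\eta .
\]
Apply Theorem \ref{OT} to $k(\varphi+\psi)$, $k\in\mathbb N$. We get $F_k\in\cO(U)$ with $|F_k(x_0)|\ge e^{2\eta k}$ and, by the mean value inequality,
\begin{equation}\label{point}
|F_k(x)|\le Ct^{-n}\exp\Big(k\sup_{B(x,t)}(\varphi+\psi)\Big)\quad\text{whenever }B(x,t)\subset U .
\end{equation}
Here and below the constants do not depend on $k$. We shall prove that $\|F_k\|_j\le Ce^{\eta k}$ for large $k$, which contradicts \eqref{apriori}.

By uniform continuity there is $r>0$ with $3r<\dist(D,\partial U')$ such that $\varphi(y)\le\eta$ whenever $y\notin O$ and $\dist(y,D\setminus O)<2r$. Let $D':=\{x\in D:\dist(x,D\setminus O)<r\}$. Since $\varphi+\psi\le0$ on $O$, we have $\varphi+\psi\le\eta$ on $B(x,r)$ for $x\in D'$. So \eqref{point} gives
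\[
|F_k|\le Ce^{\eta k}\ \text{ on }D',\qquad|F_k|\le Ce^k\ \text{ on }D .
\]

Let $t:=e^{-jk}<r$, and let $\psi_t(x)$ be the mean of $\psi$ over $B(x,t)$. Put
\[
E_k:=\{x\in D\setminus D':\psi_t(x)>-T/2\}.
\]
Let $x\in D\setminus(D'\cup E_k)$ and $y\in B(x,t)$. As $\psi\le0$ and $B(x,t)\subset B(y,2t)$, we have $\psi(y)\le4^{-n}\psi_t(x)\le-1-nj$. Hence \eqref{point} gives $|F_k(x)|\le Ct^{-n}e^{-njk}=C$.

It remains to treat $E_k$. For $x\in E_k$ we have $D\cap B(x,r)\subset O$. This forces $\delta_D(x)<t$, since otherwise $\psi_t(x)=-T$. Thus $\delta_D^{1/j}|F_k|\le C$ on $E_k$. It also gives $\psi_t-\psi>T/2$ on $E_k$. Take a smooth function $\chi\ge0$ with compact support in $U$ and $\chi=1$ on $D$, and define its means $\chi_t$ in the same way. Since $\psi_t\ge\psi$, for small $t$ we obtain
\[
\frac T2\operatorname{vol}(E_k)\le\int\chi(\psi_t-\psi)=\int\psi(\chi_t-\chi)\le Ct^2 .
\]
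Therefore $\int_{E_k}|F_k|^j\le Ce^{jk}t^2\le C$. Together these estimates give $\|F_k\|_j\le Ce^{\eta k}$.
\end{proof}

We close with an application. Bounded pseudoconvex balanced domains are known to be $L_h^2$-domains of holomorphy \cite{Jar-Pfl2}. For this class the threshold is not $p=2$ but $p=\infty$. The negative part of the following statement is known (cf. \cite{Sic}); it shows that $\cF$ cannot be replaced by $L_h^\infty(D)$ in Theorem \ref{positive}.

\begin{proposition}
Every bounded pseudoconvex balanced domain in $\C^n$ is an $L_h^p$-domain of holomorphy for all $p<\infty$ and an $\cO^{(N)}$-domain of holomorphy for all $N>0$. It need not be an $L_h^\infty$-domain of holomorphy.
\end{proposition}

\begin{proof}
Such a domain equals $\{\log h<0\}$, where $h$ is its Minkowski function and $\log h\in\PSH(\C^n)$. So Theorem \ref{positive} applies.

For the last assertion choose linear forms $\ell_\nu$ of norm $1$ on $\C^2$, $\nu\ge1$, whose kernels have dense union. Put $h(x):=|x|+\prod_\nu|\ell_\nu(x)|^{2^{-\nu}}$. The product has plurisubharmonic logarithm with finite mean over the unit sphere. Hence $\{h<1\}$ is a pseudoconvex balanced domain, and it is a dense proper subset of the unit ball. If $f$ is holomorphic and $|f|\le1$ on this domain, then the terms of its homogeneous expansion are bounded by $1$ there, and so on the ball. Thus $f$ extends to the ball.
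\end{proof}

\end{document}
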